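\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\bP{\mathbf{P}}
\def\bC{\mathbf{C}}
\def\bQ{\mathbf{Q}}
\def\cO{\mathcal{O}}
\def\cI{\mathcal{I}}
\def\cN{\mathcal{N}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qn}[thm]{Question}

\title{A theorem on tangencies for quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M07; 14N05}
\keywords{Small codimension, theorem on tangencies, conormal bundle, secant lines, semismall maps}

\begin{document}

\begin{abstract}
By a theorem of Zak, a hyperplane cannot touch a smooth non--degenerate variety $X$ of codimension $c$ along a subvariety of dimension $c$. We prove the analogue for quadrics. If $\dim X\ge 3c-2$, a quadric that touches $X$ along a subvariety of dimension greater than $c$ is singular along it, modulo the equations of $X$. For subvarieties of dimension at least $2c$ no assumption on $\dim X$ is needed. We also treat hypersurfaces of any degree, under a condition on Chern classes.
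\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\bP^N$ be a smooth, irreducible, non--degenerate complex projective variety of dimension $n$ and codimension $c\ge 2$, with normal bundle $\cN$. Let $\Gamma\subset X$ be an irreducible closed subvariety, possibly singular. A form $F$ of degree $m$ is \emph{tangent to $X$ along $\Gamma$} if $F|_X$ vanishes to order at least two at every point of $\Gamma$. In this case $dF$ is a section of $\cN^\vee(m)$ over $\Gamma$.

There are two trivial sources of tangent forms: the equations of $X$, and the forms that are singular along $\Gamma$. They account for all tangent forms of degree $m$ as soon as the map
\[
d_\Gamma:H^0(\bP^N,\cI_X(m))\longrightarrow H^0(\Gamma,\cN^\vee(m)|_\Gamma),\qquad F\mapsto dF|_\Gamma,
\]
is surjective.

\medskip

For $m=1$, Zak's theorem on tangencies \cite{Za}, \cite{FL} says that there are no non--zero tangent forms if $\dim\Gamma\ge c$. It is a key step in his proof of linear normality, the degree--one part of Hartshorne's conjecture \cite{Ha} that $X$ is a complete intersection when $n>2c$. For a complete intersection and $m=2$, the map $d_\Gamma$ is bijective whenever $\dim\Gamma>0$. This leads to the following question.

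\begin{qn}
\label{qn:main}
Is there a theorem on tangencies for quadrics, or for forms of higher degree? That is, is $d_\Gamma$ surjective once $\dim\Gamma$ is large in terms of $c$ and $m$?
\end{qn}

The closest earlier result we know concerns $m=2$ and $\Gamma=X$. For $n\ge 2c-1$, Bogomolov and De Oliveira \cite{BDO} identify twisted symmetric differentials on $X$ with polynomials, by descent along the map from the family of tangent spaces to $\bP^N$; see also \cite{DOL}. We use the same kind of descent. The difficulty is that $\Gamma$ may be small and in special position, and one must still show that the relevant fibres are connected. Our main result answers Question \ref{qn:main} for quadrics, with a bound that exceeds Zak's by one when the codimension is small.

\begin{thm}
\label{thm:main}
The map $d_\Gamma$ is an isomorphism in each of the following cases:
\begin{itemize}
\item[(i)] $m=2$ and $\dim\Gamma\ge 2c$;
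\item[(ii)] $m=2$, $n\ge 3c-2$ and $\dim\Gamma\ge c+1$;
\item[(iii)] $m\ge 1$, $n\ge 3c-2$, $\dim\Gamma>m(c-1)$, and $c_c(\cN(-j))\ne 0$ in $H^{2c}(X,\bQ)$ for $1\le j\le m$. Here both spaces are zero.
\end{itemize}
In these cases, a form of degree $m$ tangent to $X$ along $\Gamma$ is uniquely the sum of an equation of $X$ and a form singular along $\Gamma$.
\end{thm}

For instance, if $n\ge 3c-2$ and $X$ lies on no quadric, then the intersection of $X$ with any smooth quadric has a singular locus of dimension at most $c$. These results fall short of Hartshorne's conjecture itself. For $m\ge 3$ they answer Question \ref{qn:main} only in part, since the numerical condition in (iii) excludes varieties with equations of degree at most $m$.

\medskip

Section \ref{sec:prelim} reduces the case $m=2$ to a bound on the dimension of the variety of hyperplanes tangent at two points of $\Gamma$. Case (i) then follows from Zak's theorem, in Section \ref{sec:large}. Sections \ref{sec:small} and \ref{sec:proof} contain the main argument, which gives (ii). There we show that the conormal map of $X$ is semismall over \emph{every} subvariety of codimension at least $c-1$, see Theorem \ref{thm:semismall}. Case (iii) is proved in Section \ref{sec:higher}.

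\section{Preliminaries}
\label{sec:prelim}

\subsection{Conormal vectors and secant lines}

We view $\bP^N$ as the space of lines in a vector space $V$. Hats denote affine cones, and $I_X\subset\bC[V]$ is the ideal of $\widehat X$. For $x=[v]\in X$, let $T_x\subset V$ be the tangent space of $\widehat X$ at $v$. The bundle $E=\cN(-1)$ has fibres $V/T_x$, and $E_x^\vee=T_x^\perp$. A section $\omega$ of $\cN^\vee(m)|_\Gamma$ is the same as a morphism
\[
\widehat\Gamma\setminus 0\to V^\vee,\qquad v\mapsto\omega_v\in T_{[v]}^\perp,
\]
which is homogeneous of degree $m-1$.

As in Ran's work in codimension two \cite{Ra}, we consider multisecant lines through a point outside $X$.

\begin{definition}
Let $U=V\setminus\widehat X$ and $j\ge 0$. We denote by $J_j$ the reduced variety of triples $(v,p,t)\in(\widehat\Gamma\setminus 0)\times U\times\bC^j$ such that
\[
\Phi(s)=s(s-t_1)\cdots(s-t_j)
\]
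divides $f(v+sp)$ for all $f\in I_X$. The group $\bC^*$ acts by scaling $(v,t)$. The fibre of $J_j/\bC^*$ over $p\in U$ is denoted by $J_j(p)\subset\bP(V\oplus\bC^j)$.
\end{definition}

\begin{lemma}
\label{lem:J}
The morphism $J_j/\bC^*\to U$ is projective. Every component of $J_j(p)$ has dimension at least $\dim\Gamma-j(c-1)$.
\end{lemma}

\begin{proof}
Divisibility is a closed condition. For $v=0$ it would force $t=0$, because some form in $I_X$ does not vanish at $p$. Hence $J_j/\bC^*$ is closed in $U\times\bP(V\oplus\bC^j)$.

Given a point of $J_j(p)$, the vectors $v$ and $v+t_ip$ are smooth points of $\widehat X$. Choose $f_1,\ldots,f_c\in I_X$ generating the ideal near all of them. Locally, $J_j(p)$ is defined by the vanishing of the remainders of the $f_k(v+sp)/s$ modulo $\Phi(s)/s$. These are $jc$ equations on a cone over $\Gamma$ of dimension $\dim\Gamma+j$.
\end{proof}

Let $(v,p,t)\in J_j$ and $x=[v]$. Differentiation identifies $I_X/\mathfrak m_vI_X$ with $T_x^\perp$. If $g\in\mathfrak m_vI_X$, then $s\Phi(s)$ divides $g(v+sp)$. We may therefore define $\sigma(v,p,t)\in E_x$ by
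\[
\langle dg_v,\sigma(v,p,t)\rangle=\left.\frac{g(v+sp)}{\Phi(s)}\right|_{s=0},\qquad g\in I_X.
\]
It depends regularly on $(v,p,t)$, since $\Phi$ is monic. Replacing $g(z)$ with $\lambda g(z/\lambda)$ shows that $\sigma(\lambda v,p,\lambda t)=\lambda^{-j}\sigma(v,p,t)$. Thus $\sigma$ is a section of the pull--back of $\cN(-j-1)$ to $J_j(p)$.

For $\omega\in H^0(\Gamma,\cN^\vee(m)|_\Gamma)$ we get a regular function $\phi_\omega=\langle\omega_v,\sigma\rangle$ on $J_j$, which satisfies
\begin{equation}
\label{eqn:phi}
\phi_\omega(\lambda v,p,\lambda t)=\lambda^{m-j-1}\phi_\omega(v,p,t),\qquad
\omega_v(p)=(-1)^jt_1\cdots t_j\,\phi_\omega(v,p,t).
\end{equation}

\subsection{Two criteria for quadrics}

In this subsection $m=2$.

\begin{lemma}
\label{lem:descent}
If $J_1(p)$ is non--empty and connected for general $p$, then $d_\Gamma$ is an isomorphism.
\end{lemma}

\begin{proof}
First, $J_1$ is irreducible. Indeed, setting $y=v+tp$ identifies the locus $t\ne 0$ with an open subset of $\widehat\Gamma\times\widehat X\times\bC^*$. If $t=0$, then $p\in T_{[v]}$, so there is an analytic arc $y(t)$ in $\widehat X$ with $y(0)=v$ and $y'(0)=p$. The point $(v,p,0)$ is then the limit of the points $(v,(y(t)-v)/t,t)$.

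By hypothesis, $J_1/\bC^*\to U$ is a projective surjection onto a smooth variety, with connected general fibre. Its Stein factorization is therefore trivial. Given $\omega$, the function $\phi_\omega$ is $\bC^*$--invariant by \eqref{eqn:phi}, so it is the pull--back of a regular function $Q$ on $U$. As $c\ge 2$, the function $Q$ is a polynomial. Since $\omega_v(v)=0$, the second identity in \eqref{eqn:phi} becomes
\[
t^2\,Q\big((y-v)/t\big)=-\omega_v(y),\qquad v\in\widehat\Gamma\setminus 0,\quad y\in\widehat X,\quad t\ne 0.
\]
The vectors $y-v$ are dense in $V$, so $Q$ is a quadratic form. For $t=1$ we get
\[
Q(y)-dQ_v(y)+Q(v)=-\omega_v(y).
\]
Comparing degrees in $y$ shows that $Q\in I_X$ and that $dQ_v=\omega_v$ on $\widehat X$. Since $\widehat X$ spans $V$, we have $d_\Gamma(Q)=\omega$.

Finally, if $Q\in I_X$ is a quadric with $d_\Gamma(Q)=0$, then $Q(y-v)=0$ for all $y$ and $v$. Hence $Q=0$.
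\end{proof}

To check connectedness we use the conormal variety. For a closed subvariety $Y\subset X$, put
\[
P_Y=\{(x,[\eta])\in Y\times\bP(V^\vee)\ |\ \eta\in T_x^\perp\},\qquad
B_Y=P_Y\times_{\bP(V^\vee)}P_Y.
\]
Thus $P_Y$ is a $\bP^{c-1}$--bundle over $Y$, and $B_Y$ parameterizes hyperplanes together with two points of tangency in $Y$. We write $\pi:P_Y\to\bP(V^\vee)$ for the projection. The next proof uses the fibre--product count familiar from Bertini theorems; compare \cite{Jo}, \cite{De}.

\begin{lemma}
\label{lem:bitangent}
Let $Y=\Gamma\cap\Lambda$, where $\Lambda$ is a linear space of codimension $k\ge 0$. Assume that $Y$ is irreducible of dimension $d=\dim\Gamma-k\ge c$, and that $\dim B_Y\le 2d-2$. Then $d_\Gamma$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $W=\{(x,p)\in Y\times V\ |\ p\in T_x\}$, an irreducible variety of dimension $d+n+1$, and put $M=2\dim W-\dim V$. Let $\Delta_j\subset Y\times Y$ be the locus where $T_x+T_{x'}$ has codimension $j$ in $V$.

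For $j\ge 1$ the fibres of $B_Y$ over $\Delta_j$ have dimension $j-1$, so $\dim\Delta_j\le 2d-1-j$. The fibres $T_x\cap T_{x'}$ of $W\times_VW$ over $\Delta_j$ have dimension $M-2d+j$. Hence the part of $W\times_VW$ over $\Delta_0$ is irreducible of dimension $M$, and the rest has smaller dimension. Every component of $W\times_VW$ has dimension at least $M$, because this variety is defined by $\dim V$ equations in $W\times W$. So $W\times_VW$ is irreducible of dimension $M$.

The value of the dimension shows that $W\to V$ is dominant. Irreducibility shows that $\bC(V)$ is algebraically closed in $\bC(W)$. Therefore
\[
Y_p=\{x\in Y\ |\ p\in T_x\}
\]
is non--empty and irreducible for general $p$.

Now $Y_p$ is the intersection of $J_1(p)$ with the linear space $\{t=0,\ v\in\widehat\Lambda\}$, of codimension $k+1$. By Lemma \ref{lem:J}, every component of $J_1(p)$ has dimension at least $k+1$, and so meets $Y_p$. Thus $J_1(p)$ is connected, and Lemma \ref{lem:descent} applies.
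\end{proof}

\subsection{Chern classes in small codimension}

Let $H$ be the hyperplane class. Cohomology is taken with rational coefficients.

\begin{lemma}
\label{lem:chern}
If $n\ge 3c-2$, then $c_i(\cN(-j))\in\bQ\cdot H^i$ for all $i$ and $j$.
\end{lemma}

\begin{proof}
It suffices to take $j=0$. By Barth's theorem \cite{Ba}, the restriction $H^k(\bP^N)\to H^k(X)$ is an isomorphism for $k\le n-c$. This covers $i\le c-1$. The self--intersection formula gives $c_c(\cN)=\deg(X)H^c$.
\end{proof}

\section{Large contact loci}
\label{sec:large}

We use the theorem on tangencies in the following form, see \cite{Za}, Chapter I, or \cite{FL}, Section 7.

\begin{thm}[Zak]
\label{thm:zak}
Every fibre of $\pi:P_X\to\bP(V^\vee)$ has dimension at most $c-1$.
\end{thm}

This is enough for case (i) of Theorem \ref{thm:main}.

\begin{prop}
If $m=2$ and $\dim\Gamma\ge 2c$, then $d_\Gamma$ is an isomorphism.
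\end{prop}

\begin{proof}
Let $d=\dim\Gamma$. By Theorem \ref{thm:zak}, $\dim B_\Gamma\le(d+c-1)+(c-1)\le 2d-2$. Apply Lemma \ref{lem:bitangent} with $k=0$.
\end{proof}

\begin{rem}
The bound $2c$ is the one that Sommese's theory of $(c-1)$--ample bundles \cite{So} gives for the connectedness of zero loci of sections of $E$. It cannot be replaced by $c+1$ without an assumption on $n$. The spinor tenfold in $\bP^{15}$ has $c=5$. It lies on quadrics of rank eight whose vertex meets it in a six--dimensional quadric $\Gamma$, and for this $\Gamma$ the map $d_\Gamma$ is not injective.
\end{rem}

\section{Varieties of small codimension}
\label{sec:small}

We now assume $n\ge 3c-2$. The conormal map $\pi$ is not known to be finite, but it is finite over suitable complete intersections in $X$.

\begin{lemma}
\label{lem:finite}
For every $0\le k\le n-c+1$, there is a non--empty smooth closed subvariety $S\subset X$ of pure dimension $k$ such that $\pi:P_S\to\bP(V^\vee)$ is finite.
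\end{lemma}

\begin{proof}
Suppose $S\subset X$ is smooth and the contact loci $S_\eta=\{x\in S\ |\ \eta\in T_x^\perp\}$, for $\eta\ne0$, all have dimension at most $r$, where $r\ge 1$. Containing a given positive--dimensional variety imposes at least $N+1$ conditions on hypersurfaces of degree $N$. Since $[\eta]$ varies in a space of dimension $N$, a general such hypersurface contains no $r$--dimensional component of any $S_\eta$. Cutting $S$ with it lowers the bound to $r-1$.

Start with $S=X$ and use Theorem \ref{thm:zak}. After $c-1$ cuts all contact loci are finite. Further general cuts give the smaller values of $k$.
\end{proof}

We can now state case (ii) of Theorem \ref{thm:main}.

\begin{thm}
\label{thm:quadrics}
If $m=2$, $n\ge 3c-2$ and $\dim\Gamma\ge c+1$, then $d_\Gamma$ is an isomorphism.
\end{thm}

It rests on the following result, which transfers part of the conclusion of Lemma \ref{lem:finite} to arbitrary subvarieties.

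\begin{thm}
\label{thm:semismall}
Assume $n\ge 3c-2$, and let $Y\subset X$ be an irreducible closed subvariety of dimension $d\le n-c+1$. Then $\pi:P_Y\to\bP(V^\vee)$ is semismall: every irreducible closed $Z\subset P_Y$ satisfies
\[
2\dim Z-\dim\pi(Z)\le d+c-1.
\]
Equivalently, $\dim B_Y\le d+c-1$.
\end{thm}

The two formulations are seen to be equivalent by stratifying $\bP(V^\vee)$ according to fibre dimension.

\begin{proof}[Proof of Theorem \ref{thm:quadrics}, assuming Theorem \ref{thm:semismall}]
Let $Y$ be a general linear section of $\Gamma$ of dimension $d=c+1$. It is irreducible by Bertini's theorem. Since $n\ge 3c-2\ge 2c$, we have $d\le n-c+1$. Theorem \ref{thm:semismall} gives $\dim B_Y\le 2c=2d-2$, and Lemma \ref{lem:bitangent} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:semismall}}
\label{sec:proof}

De Cataldo and Migliorini \cite{dCM} showed that a morphism from a projective manifold to a projective space is semismall exactly when the pull--back of the hyperplane class satisfies Hard Lefschetz. We adapt the easy direction of this equivalence to the singular variety $P_Y$. The point is that Hard Lefschetz depends only on the Chern classes of $E$, so it can be checked on the subvarieties of Lemma \ref{lem:finite}.

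We need two facts on the intersection cohomology of an irreducible projective variety $Y$ of dimension $d$, both from \cite{BBD}.
\begin{itemize}
\item[(a)] For an ample class $H$, the maps $H^j:IH^{d-j}(Y)\to IH^{d+j}(Y)$ are isomorphisms.
\item[(b)] For a projective resolution $\widetilde Y\to Y$, the graded $H^*(Y)$--module $IH^*(Y)$ is a direct summand of $H^*(\widetilde Y)$.
\end{itemize}

Write $P=P_Y$, $D=\dim P=d+c-1$ and $h=\pi^*c_1(\cO(1))$. By Lemma \ref{lem:chern}, $c_i(E^\vee)=e_iH^i$ with $e_i\in\bQ$ and $e_0=1$. For $k\ge 0$ consider the graded ring
\[
R_k=\bQ[H,h]\Big/\Big(H^{k+1},\ \sum_{i=0}^ce_iH^ih^{c-i}\Big),\qquad\deg H=\deg h=2.
\]

\medskip

{\bf Claim 1:} For $k\le n-c+1$ and $j\ge 0$, multiplication by $h^j$ is injective on the part of $R_k$ of degree $k+c-1-j$.

\medskip

Take $S$ of dimension $k$ as in Lemma \ref{lem:finite}. By the projective bundle formula, $R_k$ is a subring of $H^*(P_S)$. The manifold $P_S$ has dimension $k+c-1$, and $h$ is ample on it. The claim follows from the classical Hard Lefschetz theorem.

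\medskip

{\bf Claim 2:} Multiplication by $h^j$ is injective on $IH^{D-j}(P)$ for all $j\ge 0$.

\medskip

The projection $P\to Y$ is a projective bundle, so the intersection complex of $P$ is, up to shift, the pull--back of that of $Y$. The projection formula gives
\[
IH^*(P)=\bigoplus_{i=0}^{c-1}h^i\cdot IH^*(Y).
\]
Moreover, $\sum e_iH^ih^{c-i}=0$ in $H^*(P)$.

By (a), $IH^*(Y)$ is a direct sum of cyclic modules $\bQ[H]/(H^{k+1})$ with $0\le k\le d$, each generated in degree $d-k$. Hence $IH^*(P)$ is a direct sum of copies of the $R_k$, generated in the same degrees. A class in $IH^{D-j}(P)$ has components of degree $D-j-(d-k)=k+c-1-j$ in these copies, so Claim 1 applies.

\medskip

{\bf Claim 3:} Let $Z\subset P$ be irreducible and closed, with $\dim Z=z$ and $\dim\pi(Z)=b$. There is a non--zero class $\alpha\in IH^{2D-2z}(P)$ with $h^{b+1}\alpha=0$.

\medskip

Choose a projective resolution $\widetilde P\to P$ and an irreducible subvariety $\widetilde Z\subset\widetilde P$ of dimension $z$ mapping onto $Z$. By (b),
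\[
H^*(\widetilde P)=IH^*(P)\oplus K
\]
as graded $H^*(P)$--modules. We have $K^{2D}=0$, since $H^{2D}(\widetilde P)$ and $IH^{2D}(P)$ are both one--dimensional. Let $\alpha$ be the component of $[\widetilde Z]$ in $IH^*(P)$.

The restriction of $h$ to $\widetilde Z$ comes from $\pi(Z)$. So $h^{b+1}[\widetilde Z]=0$, and hence $h^{b+1}\alpha=0$. If $A$ is an ample class on $P$, then $A^z[\widetilde Z]$ is a non--zero class of degree $2D$. It equals $A^z\alpha$ because $K^{2D}=0$. Thus $\alpha\ne 0$, which proves Claim 3.

\medskip

Suppose now that $2z-b>D$, and put $j=2z-D$. Then $j\ge b+1$, so the non--zero class $\alpha\in IH^{D-j}(P)$ is killed by $h^j$. This contradicts Claim 2 and proves Theorem \ref{thm:semismall}. \qed

\section{Hypersurfaces of higher degree}
\label{sec:higher}

It remains to prove case (iii) of Theorem \ref{thm:main}. For a complete intersection, its numerical hypothesis says exactly that all equations have degree greater than $m$.

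We need a transversality statement for multisecant lines through a general point. It is a form of the theorem of Gruson and Peskine \cite{GP}. We give a proof, because the same computation is used again below.

Let $\Sigma_j$ be the set of tuples $(v,p,t_0,\ldots,t_j)$, with $p\in U$ and $v\in V\setminus\bC p$, such that $\Phi=\prod_{i=0}^j(s-t_i)$ divides $g(v+sp)$ for all $g\in I_X$. Near a given point, choose $f=(f_1,\ldots,f_c)$ generating $I_X$ at all the $v+t_ip$. Locally $\Sigma_j$ is defined by the vanishing of the remainder of $f(v+sp)$ modulo $\Phi$. At the given point write
\[
f(v+sp)=\Phi q,\qquad \Phi_i=\Phi/(s-t_i),\qquad M(s)=df_{v+sp}:V\to\bC^c,
\]
with $q\in\bC[s]^c$. The differential of the equations is
\begin{equation}
\label{eqn:diff}
(\dot v,\dot p,\dot t)\longmapsto M(\dot v+s\dot p)+\sum_i\dot t_i\,\Phi_i\,q\ \in\ (\bC[s]/\Phi)^c.
\end{equation}
Call the point \emph{free} if \eqref{eqn:diff} is surjective on the subspace $\dot p=0$. This condition is open and does not depend on $f$.

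At a free point, any $u\in\bC[s]^c$ is congruent modulo $\Phi$ to $Mw+\sum\tau_i\Phi_iq$ for some $w\in V$ and $\tau_i\in\bC$. Multiplying by $s-t$, for any $t\in\bC$, gives
\begin{equation}
\label{eqn:shift}
(s-t)u\equiv M\big((s-t)w\big)+\sum_i\tau_i(t_i-t)\Phi_i\,q+\Big(\sum_i\tau_i\Big)\Phi q\pmod{(s-t)\Phi}.
\end{equation}

\begin{lemma}
\label{lem:free}
For general $p$, every point of $\Sigma_j$ over $p$ is free.
\end{lemma}

\begin{proof}
For $j=0$ this holds because $M(t_0)$ is surjective. Consider a point of $\Sigma_{j+1}$ whose image in $\Sigma_j$ is free, and put $t=t_{j+1}$. Then $s-t$ divides $q$, so the last term of \eqref{eqn:shift} vanishes. Hence the image of the differential of the equations of $\Sigma_{j+1}$ contains all multiples of $s-t$. As $M(t)$ is surjective, this differential is surjective.

By induction, there is a dense open subset of $U$ over which $\Sigma_{j+1}$ is smooth and its equations have maximal rank. By generic smoothness, the projection to $U$ is a submersion at every point over a general $p$. Together these two facts say that such a point is free.
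\end{proof}

\begin{thm}
Assume that $n\ge 3c-2$, that $c_c(\cN(-j))\ne 0$ for $1\le j\le m$, and that $\dim\Gamma>m(c-1)$. Then
\[
H^0(\bP^N,\cI_X(m))=0\quad\text{and}\quad H^0(\Gamma,\cN^\vee(m)|_\Gamma)=0.
\]
\end{thm}

\begin{proof}
We first show that $J_j(p)\ne\emptyset$ for all $p\in U$ and $j\le m$. We have $J_0(p)=\Gamma$. If $J_{j-1}(p)$ is non--empty, it has dimension at least $c$ by Lemma \ref{lem:J}. By Lemma \ref{lem:chern}, $c_c(\cN(-j))$ is a non--zero multiple of $H^c$, and $H$ is ample on $J_{j-1}(p)$. So the section $\sigma$ of $\cN(-j)$ vanishes somewhere on $J_{j-1}(p)$. Adjoining $t_j=0$ to such a zero gives a point of $J_j(p)$.

If $F\in I_X$ is a form of degree $m$, then at a point of $J_m(p)$ the polynomial $F(v+sp)$ is divisible by one of degree $m+1$. Hence $F(p)=0$ for all $p\in U$, and $F=0$.

\medskip

Now let $\omega\in H^0(\Gamma,\cN^\vee(m)|_\Gamma)$. By \eqref{eqn:phi}, $\phi_\omega$ is a section of $\cO(-1)$ on $J_m(p)$. All components of $J_m(p)$ have positive dimension, by Lemma \ref{lem:J}. Therefore $\phi_\omega$ vanishes identically on $J_m$.

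Regard $J_m$ as a subset of $\Sigma_m$, with $t_0=0$. By Lemma \ref{lem:free} it contains a free point. Keep its coordinate $v$ fixed, and let $(p,t_1,\ldots,t_m)$ vary. Division by $\Phi$ gives
\[
f(v+sp)\equiv r+\Phi\sigma\pmod{s\Phi},
\]
where $r\in s\,\bC[s]^c$ has degree at most $m$ and $\sigma\in\bC^c$. Locally, $L=\{r=0\}$ is the fibre of $J_m$ over $v$. On $L$, the vector $\sigma$ is the one of Section \ref{sec:prelim}, written in the coordinates $df_v$. At the free point, the differential of $(r,\sigma)$ is given by
\[
\dot r+\Phi\dot\sigma\equiv M(s\dot p)+\sum_{i\ge 1}\dot t_i\,\Phi_i\,q\pmod{s\Phi}.
\]
Apply \eqref{eqn:shift} with $t=t_0=0$. It shows that the image of this map, together with the vector $\Phi\sigma$, spans $(s\,\bC[s]/s\Phi)^c$. Consequently $r$ is a submersion, $L$ is smooth at our point, and its tangent space $T$ satisfies
\[
d\sigma(T)+\bC\sigma=\bC^c.
\]
The linear form $\omega_v$ kills $\sigma$ at every point of $L$, because $\phi_\omega=0$. So it kills both $\sigma$ and $d\sigma(T)$, and $\omega_v=0$.

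Since $r$ is a submersion and freeness is open, every vector of $\widehat\Gamma$ near $v$ also lies under a free point of $J_m$. Thus $\omega$ vanishes on a neighbourhood of $v$, and hence on the irreducible variety $\Gamma$.
\end{proof}

\end{document}
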